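\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\diam}{diam}

\title[Minimal sets of cw-expansive flows]{Minimal sets and dimension of continuum-wise expansive flows}
\author{Claude}
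\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Artigue and Rego proved that non-trivial minimal expansive flows are one-dimensional, and that regular expansive flows in higher dimension have infinitely many minimal sets. We prove a sharp quantitative form of these results, assuming only continuum-wise expansiveness. Let $n^u,n^s$ be the largest transverse dimensions of unstable and stable continua, and let $\lambda^u,\lambda^s$ be their expansion rates, which are always positive. We show that the phase space has dimension at most $1+n^u+n^s$, and that for every $h<\max\{n^u\lambda^u,n^s\lambda^s\}$ with $h\geq0$ there are $2^{\aleph_0}$ minimal sets of entropy greater than $h$. The entropy bound is optimal in every dimension greater than one. In particular, a non-trivial minimal flow is continuum-wise expansive if and only if it is one-dimensional.
\end{abstract}

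\maketitle

\section{Introduction}

Expansiveness, introduced for homeomorphisms in \cite{U} and for flows in \cite{BW}, ties the dynamics of a system to the topology of its phase space. A basic instance is Ma\~n\'e's theorem \cite{Ma} that the minimal sets of an expansive homeomorphism are zero-dimensional. Kato \cite{Ka93} showed that it is enough to expand continua instead of pairs of points, and Arbieto, Cordeiro and Pacifico \cite{ACP} brought this weaker notion to continuous time. In this work we determine how many minimal sets such a flow must have, and how much entropy they must carry.

Let $\phi$ be a continuous flow on a compact metric space $(X,d)$. It is \emph{regular} if it has no fixed points. A \emph{minimal set} is a non-empty compact invariant set in which every orbit is dense. A minimal flow is either regular or \emph{trivial}, that is, a single point. A \emph{continuum} is a non-empty compact connected set, possibly a point. We write $Rep$ for the set of increasing homeomorphisms of $\R$ that fix $0$. Entropy always means topological entropy of the time-one map.

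\begin{definition}[\cite{ACP}]
The flow $\phi$ is \emph{continuum-wise expansive}, or \emph{cw-expansive}, if for every $\eps>0$ there is $\delta>0$ with the following property. Let $C$ be a continuum, $x\in C$, and let $(g_y)_{y\in C}$ be a family in $Rep$ such that $g_x$ is the identity and $y\mapsto g_y(t)$ is continuous for each $t$. If
\[
\diam\{\phi_{g_y(t)}(y):y\in C\}<\delta\quad\text{for all }t\in\R,
\]
then $C\subset\phi_{(-\eps,\eps)}(x)$.
\end{definition}

Flows that are expansive in the sense of \cite{BW} are cw-expansive. Keynes and Sears \cite{KS} obtained Ma\~n\'e's theorem for expansive flows without spiral points. Artigue and Rego removed this hypothesis.

\begin{theorem}[\cite{AR}]\label{thmAR}
A non-trivial minimal expansive flow has a one-dimensional phase space. A regular expansive flow with $\dim X>1$ has infinitely many minimal sets.
\end{theorem}

Their proof shows that spiral points converge to periodic orbits, and it relies on a metric that comes from expansiveness. For regular cw-expansive flows with $\dim X>1$, it is known that the entropy is positive \cite{ACP}. This does not exclude minimality. For cw-expansive homeomorphisms, Kato \cite{Ka03} found $2^{\aleph_0}$ infinite minimal sets when the space has dimension exactly one. Another strengthening of Ma\~n\'e's theorem, to pointwise recurrent homeomorphisms, is given in \cite{SXY}. On the quantitative side, Fathi \cite{Fa} bounded the dimension of a space carrying an expansive homeomorphism by twice the entropy divided by an expansion rate. These results suggest the following question.

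\medskip
\noindent\textit{\textbf{Question:} Is the dimension of a cw-expansive flow controlled by the number and the entropy of its minimal sets?}
\medskip

We give a positive answer, with optimal constants. Its qualitative part extends the first half of Theorem \ref{thmAR} to an equivalence.

\begin{mainthm}\label{thmA}
A non-trivial minimal flow on $X$ is cw-expansive if and only if $\dim X=1$.
\end{mainthm}

To state the quantitative part, we first compare $\dim X$ with the dimensions of the continua that the flow contracts.

\begin{definition}
A continuum $C\subset X$ is \emph{unstable} if there are continuous functions $\tau_j\colon C\to(-\infty,-j]$, $j\geq1$, such that
\[
\diam\{\phi_{\tau_j(y)}(y):y\in C\}\to0\quad\text{as }j\to\infty.
\]
It is \emph{stable} if it is unstable for the reversed flow. We put
\[
n^u=\sup\{\dim C:C\text{ unstable}\}-1,\qquad
n^s=\sup\{\dim C:C\text{ stable}\}-1.
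\]
\end{definition}

Short orbit arcs are both stable and unstable, so subtracting $1$ discounts the flow direction. The next result needs no local product structure.

\begin{mainthm}\label{thmB}
If $\phi$ is regular and cw-expansive, then
\[
\dim X\leq 1+n^u+n^s<\infty.
\]
\end{mainthm}

Finite dimensionality was proved in \cite{KS} for expansive flows, and in \cite{Ma,Ka93} for homeomorphisms.

Next, we attach to the flow two conjugacy invariants $\lambda^u,\lambda^s\in(0,\infty]$, its \emph{expansion rates} (see Definition \ref{defRate}). Roughly, $\exp(\lambda^uT)$ is the number of unstable continua, each still small at time $T$, that must be chained together to cross a fixed transverse distance. For an Anosov flow, $\lambda^u$ is at least the weakest rate of expansion of the unstable bundle. Our main result is the following, where $0\cdot\infty=0$.

\begin{mainthm}\label{thmC}
Let $\phi$ be regular and cw-expansive. If $\dim X>1$, then
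\[
h_0=\max\{n^u\lambda^u,\,n^s\lambda^s\}
\]
is positive, and for every $h<h_0$ there are $2^{\aleph_0}$ minimal sets of entropy greater than $h$.

Consequently, if $0\leq h<\infty$ and fewer than $2^{\aleph_0}$ minimal sets have entropy greater than $h$, then
\begin{equation}\label{eqMain}
\dim X\leq 1+\Big\lfloor\frac{h}{\lambda^u}\Big\rfloor+\Big\lfloor\frac{h}{\lambda^s}\Big\rfloor .
\end{equation}
\end{mainthm}

The case $h=0$ contains both halves of Theorem \ref{thmAR} and the positive entropy theorem of \cite{ACP}. When $h$ is the entropy of $\phi$, we get an inequality of Fathi's type. The cardinality $2^{\aleph_0}$ is the largest possible. In every dimension greater than one there are expansive flows for which \eqref{eqMain} is an equality and no minimal set reaches the entropy $h_0$ (Remark \ref{rmkSharp}). We also obtain Kato's family of minimal sets for homeomorphisms in every positive dimension (Corollary \ref{corHomeo}).

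The proofs do not involve spiral points. Put $n=n^u$. We show that an unstable continuum which is $n$-dimensional at a definite scale contains about $\exp(n\lambda^uT)$ disjoint pieces that, after time $T$, are again $n$-dimensional at the same scale. The main point is that this scale does not depend on $T$. To deal with reparametrizations, we treat time as an additional coordinate. Iteration gives a tree of orbits, and pruning this tree at sparse times gives the minimal sets.

Section \ref{secPre} contains the facts about cw-expansive flows that we need and defines the expansion rates. In Section \ref{secThin} we prove a local-to-global principle for covers and deduce Theorem \ref{thmB}. Section \ref{secTrees} builds minimal sets from trees. Theorems \ref{thmA} and \ref{thmC} are proved in Section \ref{secProof}.

\section{Preliminaries}\label{secPre}

From now on $\phi$ is regular. Unless otherwise stated, it is also cw-expansive. Families of compact sets carry the Hausdorff metric. We will use the \emph{boundary bumping theorem} \cite[Chapter V]{Na}: if $A$ is a non-empty proper subset of a continuum, then the closure of every component of $A$ meets the boundary of $A$. For covering dimension we use the finite sum theorem, the product inequality, and shrinking and swelling of finite covers \cite{En}. We also use Hurewicz's formula \cite{Hur}: for every non-empty compact metric space $Y$,
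\begin{equation}\label{eqHur}
\dim(Y\times[0,1])=\dim Y+1.
\end{equation}

\begin{definition}
A compact set $S\subset X$ is a \emph{complete section} if, for some $\eta>0$, the map $(t,x)\mapsto\phi_t(x)$ is injective on $[-\eta,\eta]\times S$ and every orbit meets the interior of its image.
\end{definition}

Every regular flow has a complete section, which is a finite union of disjoint local cross-sections; see \cite{BW} and \cite[Lemma 2.4]{KS}. Fix any complete section $S$. By compactness, for every $\eps>0$ there is $\eps'>0$ such that
\begin{equation}\label{eqBox}
x,y\in S,\ |t|\leq\eta,\ d(x,\phi_t(y))\leq\eps'
\quad\Longrightarrow\quad |t|\leq\eps,\ d(x,y)\leq\eps .
\end{equation}

Finitely many backward translates of the interior of $\phi_{[-\eta,\eta]}(S)$ cover $X$. Hence there are $B>0$, finitely many compact sets $V_i$ whose interiors cover $X$, and continuous functions $\sigma_i\colon V_i\to[0,B]$ such that
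\[
p_i(y):=\phi_{\sigma_i(y)}(y)\in S\quad\text{for all }y\in V_i .
\]
The times at which an orbit meets $S$ form a discrete set, so $\sigma_i(\phi_t(y))=\sigma_i(y)-t$ along orbit arcs contained in $V_i$.

We now set up a discrete version of the partial flow on a field of cross-sections used in \cite{Ar,AR}. Extend each $\sigma_i$ continuously to $X$. Take a partition of unity $(\chi_i)$ with supports in the interiors of the $V_i$, and put
\[
w(x,y)=\sum_i\chi_i(x)\big(\sigma_i(y)-\sigma_i(x)\big).
\]
Then $w$ is continuous and $w(x,x)=0$. After decreasing $\eta$, we have $\eta\leq1$ and there is $\rho>0$ such that
\begin{equation}\label{eqW}
|w(x,y)|\leq\eta/4,\quad w(x,\phi_t(y))=w(x,y)-t
\qquad\text{if }d(x,y)\leq\rho,\ |t|\leq\eta .
\end{equation}
For $x,y\in X$ and $k\in\mathbb Z$, define $x_k=\phi_k(x)$ and $y_k=\phi_{\theta_k}(y)$, where $\theta_k=\theta_k(x,y)$ is given by
\[
\theta_0=w(x,y),\qquad
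\theta_{k\pm1}=\theta_k\pm1+w\big(x_{k\pm1},\phi_{\pm1}(y_k)\big)\quad\text{for }\pm k\geq0 .
\]
Each $\theta_k$ is continuous and $\theta_k(x,x)=k$. For $k\geq0$ we have $(x_{\pm k},y_{\pm k})=P_\pm^k(x_0,y_0)$, where
\[
P_\pm(x,y)=\big(\phi_{\pm1}(x),\ \phi_{\pm1+w(\phi_{\pm1}(x),\phi_{\pm1}(y))}(y)\big).
\]
Take $0<\delta\leq\rho$ such that $d(x,y)\leq\delta$ implies $d(\phi_{\pm1}(x),\phi_{\pm1}(y))\leq\rho$, and let
\[
H=\{(x,y):w(x,y)=0,\ d(x,y)\leq\delta\}.
\]
By \eqref{eqW}, the function $w$ vanishes on $P_\pm(H)$, and $P_\mp\circ P_\pm$ is the identity on $H$.

The next lemma is a uniform version of cw-expansiveness; compare \cite{ACT}.

\begin{lemma}\label{lemUnif}
If $\delta$ is small enough, then for every $\eps>0$ there is an integer $N(\eps)\geq1$ with the following property. Let $C$ be a continuum, $x\in C$, and let $a\leq0\leq b$ be integers. Suppose that $d(x,y)\leq\rho$ and $d(x_k,y_k)\leq\delta$ for all $y\in C$ and $a\leq k\leq b$. Then $d(x_k,y_k)\leq\eps$ for all $y\in C$ and $a+N(\eps)\leq k\leq b-N(\eps)$.
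\end{lemma}

\begin{proof}
All the pairs $(x_k,y_k)$ in the hypothesis lie in $H$. Suppose that the conclusion fails for some $\eps$. Taking Hausdorff limits, we get a continuum $C'$ with more than one point, and $x'\in C'$, such that $P_\pm^k(\{x'\}\times C')\subset H$ for all $k\geq0$.

For $y\in C'$, let $g_y$ be the linear interpolation of $k\mapsto\theta_k(x',y)$. It fixes $0$ and has slopes in $[3/4,5/4]$, so $g_y\in Rep$. Moreover, $g_y(t)$ is continuous in $y$ and $g_{x'}$ is the identity. As $\delta\to0$, the slopes tend to $1$ and $d(\phi_t(x'),\phi_{g_y(t)}(y))$ tends to $0$, uniformly in all the data. Thus, for small $\delta$, cw-expansiveness gives $C'\subset\phi_{(-\eta,\eta)}(x')$. Since $w(x',\cdot)$ vanishes on $C'$, \eqref{eqW} gives $C'=\{x'\}$, a contradiction.
\end{proof}

We fix such a $\delta$. Our basic objects are continua of orbit segments that are small at both ends.

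\begin{definition}
Define $e\colon X\times\R\to X$ by $e(x,t)=\phi_t(x)$. The \emph{base} of a set $\Gamma\subset X\times\R$ is its projection to $X$, its \emph{times} are the elements of its projection to $\R$, and its \emph{top} is $e(\Gamma)$. An \emph{$r$-tube} is a continuum $\Gamma\subset X\times\R$ whose base and top have diameter at most $r$.
\end{definition}

Tubes are also small between their ends. For homeomorphisms, this principle goes back to \cite{Ma,Ka93}.

\begin{lemma}\label{lemTube}
There is $0<r_0\leq\rho$ with the following property. Let $\Gamma$ be an $r_0$-tube, let $(x,t_0)\in\Gamma$ with $t_0\geq0$, and put $m=\lfloor t_0\rfloor$. Then every $(y,t)\in\Gamma$ satisfies
\[
d(x_k,y_k)\leq\delta\quad(0\leq k\leq m),\qquad
|(t-t_0)-(\theta_m(x,y)-m)|\leq\eta/4 .
\]
The symmetric statement holds for $t_0\leq0$.
\end{lemma}

\begin{proof}
Let $N=N(\delta/2)$. Choose $r'\leq\rho$ such that $d(x,y)\leq r'$ implies $d(x_k,y_k)<\delta$ for $|k|\leq N$. Choose $r_0\leq r'$ such that the maps $\phi_v$, $|v|\leq1$, send sets of diameter at most $r_0$ to sets of diameter at most $r'$. Subtracting $t_0-m$ from all times, we may suppose that $t_0=m$ and that $\Gamma$ is an $r'$-tube.

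Let $A$ be the closed set of those $(y,t)\in\Gamma$ with $d(x_k,y_k)\leq\delta$ for $0\leq k\leq m$. Let $\Gamma'$ be the component of $A$ containing $(x,m)$. On $\Gamma'$ consider the continuous function
\[
f(y,t)=t+w(x_m,\phi_t(y))-\theta_m(x,y).
\]
Both $y_m$ and $\phi_{f(y,t)}(y_m)$ are zeros of $w(x_m,\cdot)$. By \eqref{eqW}, $|f|\leq\eta$ implies $f=0$. Since $f(x,m)=0$, the function $f$ vanishes on $\Gamma'$.

Thus, for $(y,t)\in\Gamma'$, the pair $(x_m,y_m)$ is the pair of index $0$ associated with the $r'$-close points $x_m$ and $\phi_t(y)$. Iterating $P_-$ gives $d(x_k,y_k)<\delta$ for those $k\in[0,m]$ with $k\geq m-N$. The same inequality holds for $k\leq N$ by the choice of $r'$, and for the remaining $k$ by Lemma \ref{lemUnif} applied to the base of $\Gamma'$. So $\Gamma'$ misses the boundary of $A$ in $\Gamma$, and boundary bumping gives $\Gamma'=A=\Gamma$. The estimate on $t$ follows from $f=0$ and \eqref{eqW}.
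\end{proof}

Let $\cU$ be the family of unstable continua of diameter at most $r_0$. Note that subcontinua of unstable continua are unstable.

\begin{corollary}\label{corTube}
The following statements, and their versions for the reversed flow, hold.
\begin{enumerate}
\item[(a)] An $r_0$-tube with top in $S$ is the graph of a continuous function on its base.
\item[(b)] Given $\gamma>0$, if $|t_0|$ is large enough and $t_0,t$ are times of the same $r_0$-tube, then $|t-t_0|\leq\gamma|t_0|$.
\item[(c)] A continuum belongs to $\cU$ if and only if, for every $T$, it is the base of an $r_0$-tube with times at most $-T$. The family $\cU$ is compact.
\item[(d)] If the base of an $r_0$-tube is unstable, then so is its top.
\item[(e)] Given $\zeta>0$, if $T$ is large enough, then the top of every $r_0$-tube with times at least $T$ lies in the open $\zeta$-neighborhood of a member of $\cU$.
\item[(f)] Given $\eps>0$, the following holds for large $T$. If $C\subset S$ is the base of an $r_0$-tube with times at least $T$ and of one with times at most $-T$, then $\diam C<\eps$.
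\end{enumerate}
\end{corollary}

\begin{proof}
(a) By Lemma \ref{lemTube} with $y=x$, two times over the same point differ by at most $\eta/4$. Both are hitting times of $S$, so they coincide. A function with compact graph is continuous.

(b) Suppose $t_0>0$. We have $\theta_m-m=w(x,y)+\sum_{k=0}^{m-1}w(x_{k+1},\phi_1(y_k))$. Each term has absolute value at most $\eta/4$. By Lemmas \ref{lemUnif} and \ref{lemTube}, the number of terms of absolute value above $\gamma/2$ is bounded in terms of $\gamma$. Now use the estimate on $t$ in Lemma \ref{lemTube}.

(c) For $C\in\cU$, the graphs of the functions $\tau_j$ with $j$ large are the required tubes. If such tubes exist, Lemma \ref{lemTube} gives
\begin{equation}\label{eqUnst}
\diam C\leq r_0,\qquad d(x_k,y_k)\leq\delta\quad\text{for all }x,y\in C,\ k\leq0 .
\end{equation}
If \eqref{eqUnst} holds, then $d(x_k,y_k)\to0$ uniformly as $k\to-\infty$ by Lemma \ref{lemUnif}, and the functions $\theta_k(x,\cdot)$ show that $C\in\cU$. So the three conditions are equivalent. Condition \eqref{eqUnst} is closed, hence $\cU$ is compact.

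(d) Apply (c) to the tubes $\{(\phi_t(y),\tau_j(y)-t):(y,t)\in\Gamma\}$, with $j$ large.

(e) The map $(y,t)\mapsto(\phi_t(y),-t)$ exchanges the base and the top of a tube. By Lemma \ref{lemTube}, every Hausdorff limit of such tops, as $T\to\infty$, satisfies \eqref{eqUnst}.

(f) By Lemmas \ref{lemTube} and \ref{lemUnif}, $d(x,\phi_{w(x,y)}(y))$ is uniformly small for $x,y\in C$ when $T$ is large. Apply \eqref{eqBox}.
\end{proof}

We can now define the expansion rates.

\begin{definition}\label{defRate}
Let $S$ be a complete section and $r,\eps,T>0$. Consider the $r$-tubes whose times are at least $T$ and whose bases are unstable and contained in $S$. Let $\ell(S,r,\eps,T)$ be the least number of such tubes for which the union of the bases is connected and has diameter at least $\eps$. It is $\infty$ if no finite family has this property. We put
\[
\lambda^u=\sup_{S,r}\ \inf_{\eps>0}\ \limsup_{T\to\infty}\frac1T\log\ell(S,r,\eps,T),
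\]
and we define $\lambda^s$ in the same way for the reversed flow.
\end{definition}

Decreasing $r$ can only increase $\ell$. By uniform continuity, the rates do not depend on the choice of a compatible metric.

\begin{remark}\label{rmkRate}
Suppose that, for some $S$ and $r$ and some compatible metric on $S$, the bases in Definition \ref{defRate} have diameter $O(\exp(-\lambda T))$. Then $\lambda^u\geq\lambda$, by the triangle inequality.
\end{remark}

The doubling argument below is of the kind behind the hyperbolic metrics of \cite{Fa}.

\begin{proposition}\label{propRate}
The rates $\lambda^u$ and $\lambda^s$ are positive.
\end{proposition}

\begin{proof}
Call the largest time of a tube its \emph{height}. We claim that there are $T_0,D>0$ with the following property. Let $\Gamma_1,\Gamma_2$ be $r_0$-tubes of height at least $T\geq T_0$, whose bases are unstable, lie in $S$ and intersect. Then the union $C$ of the bases is unstable, and it is the base of an $r_0$-tube of height at least $T-D$.

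Let $\eps'\leq r_0/2$ correspond to $r_0/2$ in \eqref{eqBox}, and put $N=N(\eps')$. Take $(x,t_i)\in\Gamma_i$, say with $t_1\leq t_2$, and let $m=\lfloor t_1\rfloor$. By Corollary \ref{corTube}(b), $m\geq N$ if $T_0$ is large. By Lemma \ref{lemTube} and \eqref{eqUnst}, $d(x_k,y_k)\leq\delta$ for all $y\in C$ and $k\leq m$. Lemma \ref{lemUnif} shows that $C$ is unstable and that $d(x_k,y_k)\leq\eps'$ for $k\leq m-N$. Taking $k=0$ and $k=m-N$, we see that the graph of $\theta_{m-N}(x,\cdot)$ over $C$ is an $r_0$-tube. For $(y,t)\in\Gamma_1$,
\[
\theta_{m-N}(x,y)\geq\theta_m(x,y)-2N\geq t-2-2N .
\]
This proves the claim with $D=2N+2$.

Now take at most $2^k$ tubes as in Definition \ref{defRate}, with $r=r_0$, whose bases have connected union. Any two points of the union are joined by a chain of $2^k$ bases, with repetitions allowed, in which consecutive bases intersect. If $T-kD\geq T_0$, we can merge them in pairs $k$ times. The two points then lie in the unstable base of an $r_0$-tube of height at least $T-kD$. By Corollary \ref{corTube}(b), (c) and (f), their distance is less than $\eps$ once $T-kD$ exceeds a constant depending on $\eps$. Hence $\lambda^u\geq(\log2)/D$. The stable case is symmetric.
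\end{proof}

\section{Thin Sets and Topological Dimension}\label{secThin}

This section is devoted to Theorem \ref{thmB}. Its key result, Proposition \ref{propGlue}, is purely topological and will be used again for Theorem \ref{thmC}.

Let $Z$ be a compact metric space, together with a continuous map $e$ from $Z$ to a metric space. The \emph{size} of $A\subset Z$ is $\diam e(A)$. For subsets of $X\times\R$ we use $e(x,t)=\phi_t(x)$, and for subsets of $X$ we use the inclusion. The \emph{order} of a cover is the largest number of its members that have a common point. The following notion is a form of Urysohn width.

\begin{definition}
The space $Z$ is \emph{$(k,\eps)$-thin} if it has a finite open cover of order at most $k+1$ by sets of size less than $\eps$.
\end{definition}

When $e$ is an inclusion, $\dim Z\leq k$ if and only if $Z$ is $(k,\eps)$-thin for every $\eps>0$. Components of a compact metric space are intersections of clopen sets. This gives the following fact.
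\begin{itemize}
\item[$(*)$] Let $F\subset Z$ be compact, and suppose that each component of $F$ lies in a member of a family $\cO$ of open sets. Then $F$ is covered by finitely many open sets whose closures are pairwise disjoint and each lie in a member of $\cO$.
\end{itemize}
In particular, $Z$ is $(k,\eps)$-thin if it has a finite open cover of order at most $k+1$ such that the closure of each member has all its components of size less than $\eps$.

\begin{lemma}\label{lemThin}
The following are equivalent.
\begin{enumerate}
\item[(i)] $Z$ is $(k,\eps)$-thin.
\item[(ii)] There is a continuous map $f$ from $Z$ to a compact metric space $Y$ with $\dim Y\leq k$, such that every continuum in a fiber of $f$ has size less than $\eps$.
\item[(iii)] If $\cO$ is an open cover of $Z$ and every continuum of size less than $\eps$ lies in a member of $\cO$, then $\cO$ has a finite open refinement of order at most $k+1$.
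\end{enumerate}
Moreover, $Z$ is $(k,\eps)$-thin if all its components are.
\end{lemma}

\begin{proof}
A map to the nerve shows that (i) implies (ii). Assume (ii), and let $\cO$ be as in (iii). For each $y\in Y$, $(*)$ gives finitely many disjoint open sets that refine $\cO$ and cover $f^{-1}(y)$. They also cover $f^{-1}(O_y)$ for some open set $O_y\ni y$. Refine $\{O_y\}$ by a finite open cover of order at most $k+1$, pull it back, and split each member using the corresponding disjoint sets. This proves (iii). Applying (iii) to the family of all open sets of size less than $\eps$ gives (i).

For the last assertion, shrinking and swelling extend the given cover of a component to a cover of an open neighborhood, with the same bounds on order and size. By $(*)$, $Z$ has a finite clopen partition that refines these neighborhoods.
\end{proof}

\begin{lemma}\label{lemColor}
Let $\cW$ be a compact family of compact subsets of $X$, all of dimension at most $k$. For every $\eps>0$ there is $0<\kappa(\eps)<\eps$ with the following property. For each $W\in\cW$, the $\kappa(\eps)$-neighborhood of $W$ is covered by closed sets $G_0,\dots,G_k$ such that the closed $\kappa(\eps)$-neighborhood of each $G_i$ has all its components of diameter less than $\eps$.
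\end{lemma}

\begin{proof}
A fixed $W$ is the union of $k+1$ sets, each a finite disjoint union of compact sets of diameter less than $\eps$. To see this, map $W$ to the nerve of a fine cover, pull back the open stars of the barycentric subdivision, group them by the dimension of the corresponding face, and shrink. Slightly enlarged, these sets work for all members of $\cW$ close to $W$, with a single constant. The lemma follows from the compactness of $\cW$.
\end{proof}

In the next statement it is important that the constants do not depend on $Z$. The first part of the proof adapts the finite union theorem of asymptotic dimension theory; compare \cite{BDLM}.

\begin{proposition}\label{propGlue}
Let $\cW$ be as in Lemma \ref{lemColor}, with $k\geq1$, and let $r>0$. There are $c,\zeta>0$ with the following property. Let $e\colon Z\to X$ be a continuous map that sends every continuum of size at most $r$ into the open $\zeta$-neighborhood of a member of $\cW$. Then:
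\begin{enumerate}
\item[(a)] $Z$ is $(k,r)$-thin.
\item[(b)] If $Z$ is not $(k-1,r)$-thin, then it contains a continuum of size at most $r$ that is not $(k-1,c)$-thin.
\end{enumerate}
\end{proposition}

\begin{proof}
Cover $X$ by closed balls $B_1,\dots,B_m$ of radius $r/4$, and let $B_j'$ be the concentric closed balls of radius $r/2$. Put
\[
\eps_1=r/4,\qquad\kappa_j=\kappa(\eps_j),\qquad\eps_{j+1}=\kappa_j/2,\qquad c=\zeta=\kappa_m .
\]
For a closed set $F\subset Z$, let $N_a(F)$ be the union of all continua of size at most $a$ that meet $F$. This is a closed set containing $F$.

Fix $j$. The components of $e^{-1}(B_j')$ have size at most $r$. By $(*)$, this set splits into finitely many disjoint compact sets $Q$, each mapped into the $\zeta$-neighborhood of a member of $\cW$. Let $G_{Q,0},\dots,G_{Q,k}$ be given by Lemma \ref{lemColor} for that member and $\eps_j$. The closed sets
\[
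F_i^j=\bigcup_Q\big(Q\cap e^{-1}(B_j\cap G_{Q,i})\big),\qquad 0\leq i\leq k,
\]
cover $e^{-1}(B_j)$. A continuum of size at most $\kappa_j$ that meets $Q\cap e^{-1}(B_j)$ stays in $e^{-1}(B_j')$, and hence in $Q$. Therefore the components of $N_{\kappa_j}(F_i^j)$ have size less than $\eps_j$.

We claim that the components of $N_c(F_i^j\cup\dots\cup F_i^m)$ have size less than $\eps_j$. This holds for $j=m$, and we use downward induction. Let $\Gamma$ be such a component, with $j<m$. If $\Gamma$ misses $N_c(F_i^j)$, its size is less than $\eps_{j+1}$. Otherwise, by boundary bumping, each point of $\Gamma\setminus N_c(F_i^j)$ is joined to $N_c(F_i^j)$ by a continuum contained in $N_c(F_i^{j+1}\cup\dots\cup F_i^m)$. This continuum has size less than $\eps_{j+1}$. Since $c+\eps_{j+1}\leq\kappa_j$, we get $\Gamma\subset N_{\kappa_j}(F_i^j)$, and the claim follows.

By the claim for $j=1$ and by $(*)$, there are open sets $U_i\supset N_c(F_i^1\cup\dots\cup F_i^m)$ such that the components of $\overline{U_i}$ have size less than $r$. The sets $U_0,\dots,U_k$ cover $Z$, which proves (a). Note also that every continuum of size at most $c$ lies in some $U_i$.

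For (b), suppose that every continuum of size at most $r$ is $(k-1,c)$-thin. By Lemma \ref{lemThin}, so is $I=\bigcap_i\overline{U_i}$, and its cover $\{U_i\cap I\}$ has a refinement of order at most $k$. After grouping, shrinking and swelling, we get open sets $O_i\subset U_i$ that cover $I$ and satisfy $O_0\cap\dots\cap O_k=\emptyset$. The open sets
\[
(U_i\setminus I)\cup O_i\subset U_i,\qquad0\leq i\leq k,
\]
cover $Z$. A point common to all of them would lie in $I$, and then in every $O_i$. So this cover has order at most $k$, and $Z$ is $(k-1,r)$-thin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\Sigma\subset S$ be a non-empty compact set of diameter at most $r_0$, and put
\[
Z_T^+=\Sigma\times[T,2T],\qquad Z_T^-=\Sigma\times[-2T,-T].
\]
Suppose that $k_+,k_-$ are integers such that, for every such $\Sigma$ and all large $T$, the space $Z_T^\pm$ is $(k_\pm,r_0)$-thin. We claim that
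\begin{equation}\label{eqDim}
\dim X\leq k_++k_--1 .
\end{equation}

Take maps $f^\pm\colon Z_T^\pm\to Y^\pm$ as in Lemma \ref{lemThin}(ii), and define
\[
F\colon\Sigma\times[1,2]^2\to Y^+\times Y^-,\qquad F(x,a,b)=\big(f^+(x,aT),f^-(x,-bT)\big).
\]
A continuum in a fiber of $F$ determines two $r_0$-tubes with the same base, one in $Z_T^+$ and one in $Z_T^-$. By Corollary \ref{corTube}(f) and (b), its diameter in $\Sigma\times[1,2]^2$ tends to $0$ uniformly as $T\to\infty$. Lemma \ref{lemThin}, with $e$ the identity, gives $\dim(\Sigma\times[1,2]^2)\leq k_++k_-$. The space $X=\phi_{[-B,0]}(S)$ is a finite union of compact sets, each homeomorphic to some $\Sigma\times[0,1]$. Thus \eqref{eqDim} follows from \eqref{eqHur} and the sum theorem.

If $X$ is covered by $m+1$ open sets of diameter less than $r_0$, their preimages show that we may take $k_\pm=m$. Hence $\dim X$, $n^u$ and $n^s$ are finite. Now apply Proposition \ref{propGlue}(a) with $\cW=\cU$, $k=n^u+1$ and $r=r_0$. By Corollary \ref{corTube}(e), its hypothesis holds for $Z_T^+$ when $T$ is large. So we may take $k_+=n^u+1$ and, symmetrically, $k_-=n^s+1$.
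\end{proof}

\section{Trees of Returns and Minimal Sets}\label{secTrees}

Here we show that uniform branching of orbits produces many minimal sets, with almost no loss of entropy. This section does not use cw-expansiveness.

Fix $L\geq1$. A \emph{return} is a pair $a=(D_a,\tau_a)$, where the \emph{domain} $D_a\subset S$ is compact and non-empty, $\tau_a\colon D_a\to[1,L]$ is continuous, and $\Phi_a(x):=\phi_{\tau_a(x)}(x)\in S$ for all $x\in D_a$. Let $\cA$ be a finite set of returns, regarded as an alphabet. A point $x$ \emph{follows} a finite or infinite word $a_0a_1\dots$ if $x\in D_{a_0}$, $\Phi_{a_0}(x)\in D_{a_1}$, and so on. The points following a word $v$ form a compact set $[v]$.

Write $\N=\{0,1,\dots\}$. A \emph{subshift} is a non-empty closed subset of $\cA^\N$ that the shift maps into itself. Let $\Omega$ be the set of sequences that are followed by some point. It is a subshift whenever it is non-empty.

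\begin{definition}
Let $K\geq2$ and $J\subset\N$. A \emph{$(K,J)$-tree} is a non-empty set $\cT$ of finite words, closed under taking prefixes, such that each $v\in\cT$ of length $j$ satisfies:
\begin{enumerate}
\item if $j\in J$, there are exactly $K$ letters $a$ with $va\in\cT$, and their domains are pairwise disjoint;
\item if $j\notin J$, there is exactly one such letter.
\end{enumerate}
A subshift \emph{contains} $\cT$ if every word of $\cT$ occurs in it.
\end{definition}

\begin{theorem}\label{thmTree}
If $\Omega$ contains a $(K,\N)$-tree and $h<(\log K)/L$, then $\phi$ has $2^{\aleph_0}$ minimal sets of entropy greater than $h$.
\end{theorem}

\begin{proof}
Fix $0<\alpha<1$ with $h<\alpha(\log K)/L$, and let $P\subset X$ be countable. We first construct a minimal set that misses $P$ and has entropy greater than $h$. As in the classical examples of minimal subshifts with positive entropy \cite{HK,Gr}, we impose constraints only on periodic sets of small density.

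Call a subshift $Y\subset\Omega$ \emph{rich} if it contains a $(K,J)$-tree $\cT$ with $J$ periodic of density greater than $\alpha$. By hypothesis, $\Omega$ is rich. Given a rich subshift $Y$ and such a tree, let $q$ be a period of $J$. For $v\in\cT$ of length divisible by $q$, the set $\cT_v=\{v':vv'\in\cT\}$ is again a $(K,J)$-tree contained in $Y$. The subshift \emph{generated} by a tree is the closure of the set of shifts of its infinite branches.

Suppose that $m<R$ are multiples of $q$ and that we have selected one word of length $m$ in each $\cT_v$. We \emph{prune} $\cT$ as follows: after each retained word $v$ of length divisible by $R$, we allow only the selected word as the next $m$ letters. The result is a $(K,J')$-tree, where $J'$ is obtained from $J$ by deleting the residues $0,\dots,m-1$ modulo $R$. If $m/R$ is small enough, it generates a rich subshift of $Y$.

\smallskip
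\textbf{Step 1:} \emph{Given a rich subshift $Y$ and a word $u$, there is a rich subshift $Y'\subset Y$ such that $u$ occurs either in no sequence of $Y'$ or in every sufficiently long word of $Y'$.}

Suppose that for every $m$ some $\cT_v$ has no word of length $m$ containing $u$. A diagonal limit of these trees is a $(K,J)$-tree in $Y$ none of whose words contains $u$. Let $Y'$ be the subshift it generates. Otherwise there is $m$, which we may take divisible by $q$, such that every $\cT_v$ has a word of length $m$ containing $u$. Select these words and prune with $R$ large.

\smallskip
\textbf{Step 2:} \emph{Given a rich subshift $Y$ and $p\in X$, there is a rich subshift $Y'\subset Y$ such that $p\notin\omega(x)$ whenever $x$ follows a sequence of $Y'$.}

Here $\omega(x)$ is the $\omega$-limit set of $x$ under $\phi$. Let $m$ be a large multiple of $q$ and $R=m^2$, so that $K^{\alpha m}>RL/\eta+1$. Each $\cT_v$ has at least $K^{\alpha m}$ words $v'$ of length $m$, and the sets $[v']\subset S$ are pairwise disjoint. The orbit arc $\phi_{[-RL,0]}(p)$ meets $S$ in at most $RL/\eta+1$ points. So we can select $v'\in\cT_v$ such that $[v']$ misses this arc. Prune, and let $Y'$ be the generated subshift.

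After fewer than $R$ initial letters, every sequence of $Y'$ is a concatenation of words $u$ of length $R$ for which $[u]$ misses the arc. Thus the orbit of a point following it eventually stays in the union of the sets $\phi_{[0,RL]}([u])$ over these finitely many words. This union is compact and does not contain $p$.

\smallskip
\textbf{Step 3:} \emph{Construction of the minimal set.}

Apply Steps 1 and 2 in turn to all words and all points of $P$. We get a decreasing sequence of rich subshifts $Y_i$. Their intersection $Y_\infty$ is minimal, since each word that occurs in it occurs in all its sequences.

Call a family of words of the same length \emph{split} if any two of them first differ at letters with disjoint domains. For every $m$, a rich subshift contains a split family of at least $K^{\alpha m}$ words of length $m$. Indeed, some interval $[j,j+m)$ contains at least $\alpha m$ elements of $J$, and we take the continuations in $\cT$ of one word of length $j$. There are only finitely many families of words of length $m$. Hence one such family occurs in every $Y_i$, and so in $Y_\infty$.

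Consider the compact set of pairs $(x,\mathbf a)$ such that $\mathbf a\in Y_\infty$ and $x$ follows $\mathbf a$, with the continuous self-map
\[
(x,a_0a_1\dots)\mapsto(\Phi_{a_0}(x),a_1a_2\dots).
\]
Take a minimal subset for this map. It projects onto $Y_\infty$; let $M_0\subset S$ be its other projection. Every $x\in M_0$ satisfies $M_0\subset\omega(x)\subset\phi_{[0,L]}(M_0)$. Therefore $M=\phi_{[0,L]}(M_0)$ is the $\omega$-limit set of each of its points, that is, a minimal set of $\phi$. By Step 2 it misses $P$.

\smallskip
\textbf{Step 4:} \emph{The entropy of $M$ is greater than $h$.}

Choose $0<\eps\leq\eta/2$ such that disjoint domains of letters are more than $\eps$ apart, and such that $|\tau_a(x)-\tau_a(y)|\leq\eta/2$ whenever $a\in\cA$, $x,y\in D_a$ and $d(x,y)\leq\eps$. Let $\eps'$ be given by \eqref{eqBox}.

Suppose that $x,y\in M_0$ follow words of a split family of length $m$, and that $d(\phi_t(x),\phi_t(y))\leq\eps'$ for $0\leq t\leq mL$. Let $t_j,s_j$ be the times that $x,y$ spend on the first $j$ letters. Assume that $j<m$, that these $j$ letters agree and that $|t_j-s_j|\leq\eta$, as is the case for $j=0$. Then \eqref{eqBox} gives
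\[
|t_j-s_j|\leq\eta/2,\qquad d(\phi_{t_j}(x),\phi_{s_j}(y))\leq\eps .
\]
So the domains of the next letters intersect. As the family is split, these letters agree, and $|t_{j+1}-s_{j+1}|\leq\eta$. By induction the two words coincide.

Every word of $Y_\infty$ is followed by a point of $M_0$. Thus $M$ contains $(mL,\eps')$-separated sets with at least $K^{\alpha m}$ points, and its entropy is at least $\alpha(\log K)/L>h$.

\smallskip
\textbf{Step 5:} \emph{Counting.}

The family $\mathcal M$ of minimal sets of entropy greater than $h$ is uncountable, since otherwise $P$ could contain a point of each of them. It is also a Borel subset of the hyperspace of $X$. Indeed, invariance is a closed condition. An invariant compact set $M$ is minimal if and only if, for each $U$ in a countable base, either $M\cap U=\emptyset$ or $M\subset\bigcup_t\phi_t(U)$. Finally, entropy is a Borel function of $M$, because the largest cardinality of an $(m,1/k)$-separated subset of $M$, defined with strict inequality, is lower semicontinuous. An uncountable Borel subset of a compact metric space has cardinality $2^{\aleph_0}$ \cite[Theorem 13.6]{Ke}.
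\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmC}}\label{secProof}

The missing link is that unstable continua branch at the rate predicted by their dimension.

\begin{theorem}\label{thmBranch}
Suppose that $n^u\geq1$ and $0\leq h<n^u\lambda^u$. Then there are a complete section $S$, numbers $K\geq2$ and $L\geq1$ with $(\log K)/L>h$, and a finite set of returns with times in $[1,L]$ for which $\Omega$ contains a $(K,\N)$-tree.
\end{theorem}

We first deduce the main results from it.

\begin{proof}[Proof of Theorem \ref{thmC}]
If $\dim X>1$, then $n^u+n^s\geq1$ by Theorem \ref{thmB}, so $h_0>0$ by Proposition \ref{propRate}. Reversing time changes neither the minimal sets nor their entropies, so we may assume that $h_0=n^u\lambda^u$. Theorems \ref{thmBranch} and \ref{thmTree} give the required minimal sets.

Inequality \eqref{eqMain} is trivial if $\dim X=1$. Otherwise its hypothesis forces $h\geq h_0$. Hence $n^u\leq\lfloor h/\lambda^u\rfloor$ and $n^s\leq\lfloor h/\lambda^s\rfloor$, and Theorem \ref{thmB} applies.
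\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
A non-trivial minimal flow is regular, so $\dim X\geq1$. If it is cw-expansive, then \eqref{eqMain} with $h=0$ gives $\dim X=1$.

Conversely, let $\phi$ be any regular flow with $\dim X=1$. By \eqref{eqHur}, $\dim S=0$. A sufficiently small continuum $C$ lies in some $V_i$, and $p_i(C)$ is a point. Thus $y=\phi_{\sigma_i(x)-\sigma_i(y)}(x)$ for all $x,y\in C$. The functions $\sigma_i$ are uniformly continuous, so $\phi$ is cw-expansive.
\end{proof}

To prove Theorem \ref{thmBranch} we need some classical facts on essential maps. Let $Q$ be a compact convex body of dimension $k\geq1$. A continuous map $\psi\colon Z\to Q$ is \emph{essential} if its restriction to $\psi^{-1}(\partial Q)$ has no continuous extension $Z\to\partial Q$.

\begin{lemma}\label{lemEss}
Let $Z$ be a compact metric space and let $\psi\colon Z\to Q$ be essential.
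\begin{enumerate}
\item[(a)] If $Q'\subset Q$ is a convex body of dimension $k$, then $\psi\colon\psi^{-1}(Q')\to Q'$ is essential.
\item[(b)] If $Q$ is a box, then every finite open cover of $Z$ in which no member meets the preimages of two opposite faces has order at least $k+1$.
\item[(c)] If $\dim Z\leq k$ and $I$ is a non-degenerate compact interval, then the map $\psi\times\mathrm{id}\colon Z\times I\to Q\times I$ is essential.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise we could modify $\psi$, without changing it on $\psi^{-1}(\partial Q)$, so that it omits the interior of $Q'$. Radial projection to $\partial Q$ would then give a forbidden extension.

(b) Suppose that the order is at most $k$. Assign to each member $U$ a vertex of $Q$ lying on every face whose preimage meets $U$, and average these vertices with a partition of unity. The resulting map $\psi'$ takes values in finitely many simplices of dimension less than $k$, so it omits an interior point of $Q$. It sends the preimage of each face into that face. Thus the restrictions of $\psi$ and $\psi'$ to $\psi^{-1}(\partial Q)$ are homotopic in $\partial Q$. Radial projection and Borsuk's homotopy extension theorem show that $\psi$ is not essential.

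(c) Hopf's extension theorem \cite[Chapter VIII]{HW} says that, when $\dim Z\leq k$, the map $\psi$ is essential if and only if
\[
\psi^*\colon H^k(Q,\partial Q)\to H^k(Z,\psi^{-1}(\partial Q))
\]
is non-zero in integral \v Cech cohomology. (For $k=1$ this is elementary.) Taking the product with $(I,\partial I)$ gives natural isomorphisms raising the degree by one. So $(\psi\times\mathrm{id})^*$ is non-zero in degree $k+1$, and $\psi\times\mathrm{id}$ is essential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmBranch}]
Write $n=n^u$, which is finite by Theorem \ref{thmB}. Choose $0<\lambda<\lambda^u$ and $0<\gamma<1$ with $h<n\lambda/(1+\gamma)$. Choose a complete section $S$ and $r\leq r_0$ such that, for every $\eps>0$,
\begin{equation}\label{eqRate}
\ell(S,r,\eps,T)\geq\exp(\lambda T)\quad\text{for arbitrarily large }T.
\end{equation}
Here $r_0$ and the other objects of Section \ref{secPre} are those associated with this $S$.

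\smallskip
\textbf{Step 1:} \emph{A family $\cG$ of continua and a scale $\eps$, both independent of $T$.}

Take $0<r'\leq r$ such that every set of diameter at most $r'$ lies in some $V_i$ and is mapped by $p_i$ to a set of diameter at most $r$. Let $c$ be given by Proposition \ref{propGlue} for $\cU$, $k=n+1$ and $r'$.

There is an unstable continuum $E$ with $\dim E=n+1$ and $\diam E\leq r'$. Indeed, by the sum theorem, an unstable continuum of dimension $n+1$ has a small compact subset of the same dimension, and by Lemma \ref{lemThin} this dimension is attained on a component. Decreasing $c$, which preserves Proposition \ref{propGlue}(b), we may assume that $E$ is not $(n,c)$-thin.

Choose $c'>0$ such that $d(x,y)<c'$ implies $d(\phi_{-t}(x),\phi_{-t}(y))<c$ for all $t\in[0,B]$. For every compact metric space $\Gamma$ and continuous map $e\colon\Gamma\to V_i$,
\begin{equation}\label{eqProj}
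p_i(e(\Gamma))\text{ is }(n-1,c')\text{-thin}\quad\Longrightarrow\quad\Gamma\text{ is }(n,c)\text{-thin}.
\end{equation}
Indeed, if $f$ is a map as in Lemma \ref{lemThin}(ii) for $p_i(e(\Gamma))$, then $(f\circ p_i\circ e,\sigma_i\circ e)$ is such a map for $\Gamma$.

Let $\cG$ be the family of unstable continua $C\subset S$ with $\diam C\leq r$ that are not $(n-1,c')$-thin. If $V_i$ is chosen for $E$ as above, then $p_i(E)\in\cG$, by \eqref{eqProj} and Corollary \ref{corTube}(d). So $\cG$ is non-empty.

If $C\subset S$ is unstable, then so is $\phi_{[0,\eta]}(C)\cong C\times[0,\eta]$. By \eqref{eqHur}, $\dim C\leq n$. Thus Lemma \ref{lemColor} applies, with $k=n$, to the compact family $\{C\in\cU:C\subset S\}$. Let $\eps=\kappa(c')$ be the constant it provides.

\smallskip
\textbf{Step 2:} \emph{A pseudometric adapted to time $T$.}

Take a large $T$ satisfying \eqref{eqRate} for this $\eps$, and put $\ell=\lfloor\exp(\lambda T)\rfloor$. Let $\cR$ be the set of pairs of points that lie in the base of a common $r$-tube, where the tube is contained in $S\times[T,2T]$ and has unstable base. This relation on $S$ is reflexive and symmetric, and it is closed because $\cU$ is compact. Points joined by fewer than $\ell$ steps of $\cR$ are at distance less than $\eps$.

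For $\beta>0$, let $d_\beta(x,y)$ be the infimum of the costs of finite chains from $x$ to $y$ in $S$. A step $(z,z')$ costs $d(z,z')/\beta$, and it may instead be taken at cost $1$ if $(z,z')\in\cR$. Then $d_\beta$ is a pseudometric, $d_\beta\leq d/\beta$, and $d_\beta\leq1$ on $\cR$. For small $\beta$,
\begin{equation}\label{eqFar}
d(x,y)\geq\eps\quad\Longrightarrow\quad d_\beta(x,y)\geq\ell .
\end{equation}
Indeed, a chain of cost less than $\ell$ uses at most $\ell-1$ steps of the second kind, and its other steps have total length less than $\beta\ell$. If \eqref{eqFar} failed for arbitrarily small $\beta$, a limit of such chains would join two points at distance at least $\eps$ by at most $\ell-1$ steps of $\cR$. We fix $\beta$ satisfying \eqref{eqFar}.

\smallskip
\textbf{Step 3:} \emph{An essential map on each $C\in\cG$.}

Let $G_0,\dots,G_n$ be the sets that Lemma \ref{lemColor} gives for $C$. For $x\in C$ put
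\[
g_i(x)=\max\{0,\,1-d_\beta(x,G_i\cap S)/\ell\},
\]
with $g_i=0$ if $G_i\cap S$ is empty. Then $\max_ig_i=1$, and by \eqref{eqFar} the function $g_i$ vanishes outside the $\eps$-neighborhood of $G_i$. The map $\psi=(g_0,\dots,g_n)/\sum_ig_i$ takes $C$ to the standard $n$-simplex $\Delta$, and
\begin{equation}\label{eqLip}
|\psi(x)-\psi(y)|\leq A\,d_\beta(x,y)/\ell,
\end{equation}
where $A\geq1$ depends only on $n$.

This map is essential. Otherwise, let $\psi'\colon C\to\partial\Delta$ agree with $\psi$ on $\psi^{-1}(\partial\Delta)$. The sets $\{\psi_i'>0\}\subset\{g_i>0\}$ form an open cover of order at most $n$, and the components of their closures have diameter less than $c'$. So $C$ would be $(n-1,c')$-thin.

\smallskip
\textbf{Step 4:} \emph{Branching.}

There is $a_n>0$, depending only on $n$, such that for large $\ell$ the simplex $\Delta$ contains $K=\lfloor a_n\ell^n\rfloor$ closed $n$-cubes $Q_1,\dots,Q_K$ of side $2A/\ell$, at mutual distances at least $1/\ell$. Put
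\[
I=[T,(1+\gamma)T],\qquad L=(1+\gamma)T+B,\qquad Z_j=\psi^{-1}(Q_j)\times I .
\]
As $T\to\infty$, $(\log K)/L$ tends to $n\lambda/(1+\gamma)$. So we may assume that $K\geq2$ and $(\log K)/L>h$.

By Lemma \ref{lemEss}(c) and (a), $\psi\times\mathrm{id}$ maps $Z_j$ essentially to the $(n+1)$-dimensional box $Q_j\times I$. Every continuum $\Gamma\subset Z_j$ of size at most $r'$ is an $r$-tube with unstable base. By \eqref{eqLip}, $\psi$ varies by at most $A/\ell$ on this base. By Corollary \ref{corTube}(b), the times of $\Gamma$ vary by less than $\gamma T$ if $T$ is large, independently of $C$. Hence $\Gamma$ lies in an open set that does not meet the preimages of two opposite faces of the box. Lemmas \ref{lemThin}(iii) and \ref{lemEss}(b) show that $Z_j$ is not $(n,r')$-thin.

The tops of all these tubes belong to $\cU$, by Corollary \ref{corTube}(d). Therefore Proposition \ref{propGlue}(b) gives a continuum $\Gamma\subset Z_j$ of size at most $r'$ that is not $(n,c)$-thin. Choose $V_i\supset e(\Gamma)$ as in Step 1, and put
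\[
\Gamma_j(C)=\{(x,\,t+\sigma_i(\phi_t(x))):(x,t)\in\Gamma\}.
\]
This is an $r$-tube with times in $[T,L]$. Its top is $p_i(e(\Gamma))$, which belongs to $\cG$ by \eqref{eqProj} and Corollary \ref{corTube}(d). Its base lies in $\psi^{-1}(Q_j)\subset C$. By \eqref{eqLip}, the bases of $\Gamma_1(C),\dots,\Gamma_K(C)$ are at mutual distances at least $\beta/A$.

\smallskip
\textbf{Step 5:} \emph{A finite alphabet.}

The $r$-tubes contained in the compact set
\[
W=\{(x,t)\in S\times[T,L]:\phi_t(x)\in S\}
\]
form a compact family, and each is a graph by Corollary \ref{corTube}(a). Distinct points of $W$ over the same $x$ have times more than $\eta$ apart. Hence a small closed neighborhood in $W$ of such a tube is still a graph, and so defines a return. This neighborhood contains all nearby tubes of the family. By compactness, there is a finite set $\cA$ of returns such that each $r$-tube in $W$ lies in the graph of some $a\in\cA$ whose domain is contained in the $\beta/(3A)$-neighborhood of the base of the tube. In particular, for $C\in\cG$, the tubes $\Gamma_j(C)$ receive letters $a_j(C)$ with pairwise disjoint domains.

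Assign any member of $\cG$ to the empty word. If $C_v\in\cG$ has been assigned to a word $v$, assign the top of $\Gamma_j(C_v)$ to the word $v\,a_j(C_v)$, for $1\leq j\leq K$. The words so obtained form a $(K,\N)$-tree. By induction, every point of $C_v$ is the image of a point of $[v]$ under the successive returns of $v$. Thus every $[v]$ is non-empty. By compactness, all infinite branches lie in $\Omega$, and the proof is complete.
\end{proof}

We finish with the optimality of Theorem \ref{thmC} and a consequence in discrete time.

\begin{remark}\label{rmkSharp}
Let $n\geq1$, and let $f$ be the natural extension of the map $x\mapsto2x$ of the $n$-torus. Its suspension with roof $1$ is expansive, has dimension $n+1$ and has entropy $n\log2$. Flowing a local unstable $n$-cube for a short time shows that $n^u=n$.

Take the base of the suspension as $S$. For small $r$, Lemma \ref{lemTube} and \eqref{eqUnst} show that a base $C$ in Definition \ref{defRate} has $f^k(C)$ small for all integers $k\leq T$. So $C$ lies in a local unstable leaf and has diameter $O(2^{-T})$ in the standard metric. By Remark \ref{rmkRate}, $\lambda^u\geq\log2$. Equality holds, since $h_0$ cannot exceed the entropy of the flow. The local stable sets of $f$ are totally disconnected, so $\lambda^s=\infty$. Thus $h_0=n\log2$, and \eqref{eqMain} is an equality for $h=h_0$. No minimal set has entropy $h_0$. Such a set would carry a measure of maximal entropy, by expansiveness, and the only such measure has full support.

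Equality also occurs with both terms of \eqref{eqMain} non-zero. The geodesic flow of a closed $(n+1)$-manifold of curvature $-1$ has $\dim X=2n+1$ and entropy $n$. The same argument, with $S$ a union of smooth transverse discs, gives $n^u=n^s=n$ and $\lambda^u=\lambda^s=1$.
\end{remark}

Recall from \cite{Ka93} that a homeomorphism $f$ is cw-expansive if there is $\delta>0$ such that every continuum $C$ with $\sup_{k\in\mathbb Z}\diam f^k(C)\leq\delta$ is a point.

\begin{corollary}\label{corHomeo}
Let $f$ be a cw-expansive homeomorphism of a compact metric space $Y$ with $\dim Y>0$. Then, for some $h>0$, there are $2^{\aleph_0}$ minimal sets of $f$ that are Cantor sets and have entropy greater than $h$.
\end{corollary}

\begin{proof}
The suspension of $f$ with roof $1$ is regular and has dimension greater than one. It is also cw-expansive. Indeed, if a reparametrized continuum stays small, then by continuity in time the lifted heights of its points stay close to each other. So all iterates of its local projection to $Y$ are small, and this projection is a point.

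The minimal sets of the suspension are the suspensions of the minimal sets of $f$, with the same entropies, and Theorem \ref{thmC} applies. The resulting minimal sets of $f$ are zero-dimensional by Theorem \ref{thmA} and \eqref{eqHur}. They are infinite because their entropy is positive, so they have no isolated points.
\end{proof}

\end{document}
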